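\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}

\title{On the Ratios of Consecutive Whitney Numbers of a Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_k$ be the number of flats of rank $k$ in a matroid. We prove that $W_2W_k\geq W_1W_{k+1}$ for every $k\geq 2$, as predicted by Mason's log-concavity conjecture. The case $k=2$ is the recently proved points-lines-planes conjecture. We also show that the strongest form of Mason's conjecture, which is false as stated, holds in every matroid once each ratio $W_{k+1}/W_k$ is replaced by its maximum over subfamilies of flats. The proof studies the group divisible designs that arise when a matroid is projected from a point.
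\end{abstract}

\section{Introduction}

Our aim is to use pairwise balanced designs ($PBDs$) to prove an infinite family of the inequalities that Mason \cite{Mason} conjectured in 1972 for the flats of a matroid. We begin with the background and a summary of the results.

Let $W_k$ be the number of flats of rank $k$ in a simple matroid on $n$ points. Mason conjectured that the sequence $W_k$ is log-concave. Equivalently, the ratios $W_{k+1}/W_k$ never increase, that is,
\begin{equation}\label{mason}
W_iW_j\geq W_{i-1}W_{j+1}\qquad (1\leq i\leq j).
\end{equation}
The strongest form of his conjecture asks for the same behavior from the normalized ratios $\frac{k+1}{n-k}\cdot\frac{W_{k+1}}{W_k}$. The inequalities with $i=1$ are trivial. The case $i=j=2$ became known as the points-lines-planes conjecture. Stonesifer \cite{Stonesifer} proved it for graphic matroids and Seymour \cite{Seymour} for matroids with at most four points on a line. Dukes \cite{Dukes} related it to free erections.

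The picture changed in 2026. Larson \cite{Larson} found a graphic matroid violating (\ref{mason}) for $i=j=74$, and Divoux, Larson, Lowen and Wang \cite{DLLW} showed that the sequence $W_k$ can have any number of peaks. In the other direction, Dong, Liu and Mao \cite{DLM} proved the points-lines-planes conjecture by means of a weighted inequality for flats. This is the result closest to ours. It raises the question of which of the remaining inequalities (\ref{mason}) are true. They can no longer be obtained by chaining together the cases $i=j$.

We settle the case $i=2$ for all $j$. For $k\geq2$ we prove in Theorem \ref{main} that
\[
W_2W_k\geq W_1W_{k+1}\qquad\text{and}\qquad W_2W_k\geq\frac{k+1}{4}\cdot\frac{n-2}{n-k}\cdot W_1W_{k+1}.
\]
Thus, however the later ratios oscillate, none of them exceeds the ratio of lines to points. The second inequality is within a factor $2$ of the strongest form of Mason's prediction. We know of no earlier proof of either inequality for any $k\geq3$.

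The proof has two parts. In the first we replace $W_{k+1}/W_k$ by the largest ratio $\rho_k$ attained by a family of flats of rank $k+1$ and the flats of rank $k$ below them. We show that $\frac{k+1}{n-k}\rho_k$ never increases, in any matroid (Theorem \ref{monotone}). In particular, the strongest form of Mason's conjecture holds for all geometric lattices with the normalized matching property. This does not give the main theorem, because $\rho_1$ can be arbitrarily large while $W_2/W_1$ stays bounded. In the second part we show that nevertheless $\rho_2<\frac43W_2/W_1$. This follows from a bound on the number of planes whose lines all lie in a given set (Theorem \ref{shadow}). The points-lines-planes inequality is the case where the set contains every line.

In the second part planes appear as subsystems of a $PBD$, as in the work of Margolis, Rhodes and Silva \cite{MRS}. They identify the flats that can occur in an erection of a rank 3 matroid with subsystems of its $PBD$, and they study these through the morphisms of Wilson \cite{Wilson}, whose fibres are group divisible designs. Projection from a point of a matroid is such a morphism, and the planes through the point are its fibres over blocks. We prove an inequality in each fibre and add the results.

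Several standard ideas are also used. Our balanced weights are a version of the lexicographically optimal bases of Fujishige \cite{Fujishige}, obtained by a scaling in the style of Sinkhorn \cite{Sinkhorn}. Counting triangles through a balanced assignment of edges to vertices goes back at least to Chiba and Nishizeki \cite{CN}. Lemma \ref{collision} uses the easy case of the Motzkin--Straus inequality \cite{MS}, and Lemma \ref{hall} adapts Bose's proof of Fisher's inequality \cite{Bose}. All the proofs are elementary and are given in full. We do not decide (\ref{mason}) for $i=3$.

\section{Flats and Their Ratios}

This section fixes our notation. The basic facts about matroids can be found in \cite{Oxley}.

Simplification does not change the lattice of flats. So throughout the paper $M$ is a finite simple matroid of rank $r\geq3$ on a set $V$ of $n$ points. We write $\F_k$ for the set of flats of rank $k$ and $W_k=|\F_k|$. The flats of rank 2 and 3 are \emph{lines} and \emph{planes}. If $F\subset G$ are flats whose ranks differ by one, then $F$ is a \emph{facet} of $G$ and $G$ is a \emph{cover} of $F$.

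If $H$ is a flat, then the sets $F\setminus H$, with $F$ a cover of $H$, partition $V\setminus H$. In particular, a flat of rank $k-1$ has at most $n-k+1$ covers. Two distinct covers of $H\in\F_{k-1}$ meet in $H$ and lie in exactly one flat of rank $k+1$.

Let $0\leq k<r$. For $\cS\subseteq\F_k$, let $U(\cS)$ be the set of flats of rank $k+1$ all of whose facets belong to $\cS$. The \emph{maximal ratio} at rank $k$ is
\[
\rho_k=\max\left\{\frac{|U(\cS)|}{|\cS|}\;:\;\emptyset\neq\cS\subseteq\F_k\right\}.
\]
Taking $\cS=\F_k$ gives $W_{k+1}/W_k\leq\rho_k$. Equality holds if and only if every family $\mathcal G\subseteq\F_{k+1}$ has at least $|\mathcal G|W_k/W_{k+1}$ facets in all. This is the \emph{normalized matching property} between ranks $k$ and $k+1$.

If $f$ is a real function on a finite set and $S$ is a subset, then $f(S)$ denotes the sum of the values of $f$ on $S$. We write $t_+=\max(t,0)$.

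\section{Planes as Subsystems}

A $PBD$ is a finite set of points together with at least two subsets, called \emph{blocks}, such that each block has at least two points and any two distinct points $x,y$ lie in exactly one block $\overline{xy}$. The \emph{degree} of a point is the number of blocks through it. A block missing a point $p$ has at most as many points as the degree of $p$. A $PBD$ on $v$ points is a \emph{near pencil} if it has a block with $v-1$ points. A \emph{subsystem} is a set of points that contains the block through any two of its points.

The points and lines of $M$ form a $PBD$. Every plane is a subsystem, and with the lines it contains it is a $PBD$ in its own right. See \cite[Section 4]{MRS} for the relation between subsystems and erections.

A \emph{morphism} of $PBDs$ is a partial map such that the inverse image of each subsystem, together with the points where the map is undefined, is a subsystem. Let $a\in V$. If $r\geq 4$, the lines and planes through $a$ are the points and blocks of a $PBD$, and the projection $x\mapsto\overline{ax}$ is a morphism onto it \cite[Proposition 6.3]{MRS}. The inverse image of the block given by a plane $\sigma$ is the \emph{group divisible design} on $\sigma\setminus\{a\}$ whose groups come from the lines of $\sigma$ through $a$ and whose blocks are the lines of $\sigma$ missing $a$ \cite[Lemma 7.2]{MRS}, \cite[Theorem 8.1]{Wilson}. The next lemma records how these fibres fit together. It is valid for all $r\geq3$.

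\begin{lemma}\label{project}
Let $a\in V$.
\begin{itemize}
\item[(i)] Each line missing $a$ lies in exactly one plane through $a$.
\item[(ii)] If $\ell$ is a line through $a$ and $x\notin\ell$, then exactly one plane contains $\ell$ and $x$. In particular, two distinct lines through $a$ lie in exactly one plane.
\end{itemize}
\end{lemma}

\begin{proof}
A line and a point outside it form a set of rank 3, and its closure is the only plane containing it.
\end{proof}

\section{Examples}

The following examples show what can be expected of the maximal ratios.

\begin{example}\label{free}
\textbf{Complete graphs.} Let $M$ be the free matroid on $n$ points, whose $PBD$ is the complete graph. Here $W_k=\binom nk$ and $\rho_k=\frac{n-k}{k+1}$, so that $\frac{k+1}{n-k}\rho_k=1$ for all $k$. We also have
\[
W_2W_k=\frac{k+1}{2}\cdot\frac{n-1}{n-k}\cdot W_1W_{k+1}.
\]
\end{example}

\begin{example}\label{regular}
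\textbf{Regular lattices.} Let each flat of rank $k+1$ share one unit equally among its facets, and suppose that all flats of rank $k$ receive the same total. This total is $W_{k+1}/W_k$. The members of $U(\cS)$ give their whole unit to $\cS$, and so $\rho_k=W_{k+1}/W_k$. This applies whenever the automorphism group of $M$ is transitive on $\F_k$, and in particular to projective and affine spaces.
\end{example}

\begin{example}\label{broken}
\textbf{A broken line.} Take a projective plane of order $q$ and replace one line $B$ by its two element subsets. The resulting $PBD$ defines a matroid $M_q$ of rank 3 with $W_1=q^2+q+1$ and $W_2=\frac32q(q+1)$. Thus $W_2/W_1<\frac32$, while the points of $B$ show that $\rho_1\geq q/2$.

Every subset of $B$ is a subsystem. So this $PBD$ has at least $\binom{q+1}{3}$ subsystems that are triangles, which for large $q$ is far more than $W_2^2/W_1$. Our bounds for planes therefore do not extend to arbitrary subsystems. They depend on Lemma \ref{project}.
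\end{example}

\begin{example}\label{coloops}
\textbf{Adding coloops.} Add $s$ coloops to $M_q$. For fixed $s$ and $q\to\infty$ we have $W_2/W_1\to s+\frac32$. Let $\cS$ consist of the lines contained in $B$ and the lines joining a point of $B$ to a coloop. Then $|\cS|=\binom{q+1}2+s(q+1)$ and $|U(\cS)|\geq s\binom{q+1}2$, so that $\liminf\rho_2\geq s$. Hence a bound $\rho_2\leq c\,W_2/W_1$ valid for all matroids requires $c\geq1$.
\end{example}

\section{Balanced Weights and Maximal Ratios}

We want each flat to share one unit among its facets in such a way that the totals received are as even as possible.

Let $\A$ be a finite nonempty set and $\K$ a finite indexed family of nonempty subsets of $\A$. A \emph{weighting} is a choice of numbers $\alpha(a,K)\geq0$, for $a\in K\in\K$, with $\sum_{a\in K}\alpha(a,K)=1$ for every $K$. The \emph{load} of $a$ is $\beta(a)=\sum_{K\ni a}\alpha(a,K)$. The loads add up to $|\K|$. A positive function $y$ on $\A$ defines the weighting $\alpha_y(a,K)=y(a)/y(K)$.

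\begin{lemma}\label{balanced}
There are positive functions $y_1,y_2,\ldots$ on $\A$ and a linear order $\prec$ on $\A$ such that the weightings $\alpha_{y_j}$ converge to a weighting $\alpha$, with loads $\beta$, that has the following properties.
\begin{itemize}
\item[(i)] If $\beta(p)>\beta(a)$, then $y_j(p)/y_j(a)\to0$. In particular, $\alpha(p,K)>0$ only if $p$ has the least load among the elements of $K$.
\item[(ii)] If $a\prec p$, then $\beta(a)\leq\beta(p)$, and $\alpha(a,K)\geq\alpha(p,K)$ for every $K$ containing $a$ and $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\alpha_\varepsilon$ minimize
\[
\frac12\sum_a\beta(a)^2+\varepsilon\sum_{a\in K\in\K}\alpha(a,K)\log\alpha(a,K)
\]
on the compact set of weightings, and let $\beta_\varepsilon$ be its loads. All values of $\alpha_\varepsilon$ are positive, since $t\log t$ has slope $-\infty$ at $0$. Differentiating, we see that for each $K$ the number $\beta_\varepsilon(a)+\varepsilon\log\alpha_\varepsilon(a,K)$ is the same for all $a\in K$. Hence $\alpha_\varepsilon=\alpha_y$ for $y=\exp(-\beta_\varepsilon/\varepsilon)$.

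Choose $\varepsilon_j\to0$ so that the $\alpha_{\varepsilon_j}$ converge and all the $\beta_{\varepsilon_j}$ are nondecreasing along one linear order $\prec$. Put $y_j=\exp(-\beta_{\varepsilon_j}/\varepsilon_j)$. Both statements follow on passing to the limit.
\end{proof}

We call such a weighting \emph{balanced}. The next lemma shows that the facets of a flat cannot avoid giving weight to the same subflats.

\begin{lemma}\label{collision}
Let $G$ be a flat of rank $s\geq2$. Let $y$ be a nonnegative function, not identically zero, on the flats $H\subset G$ of rank $s-2$. For a facet $F$ of $G$ put $y(F)=\sum_{H\subset F}y(H)$. Then
\[
\sum_{H:\,y(H)>0}\ \sum_{(F,F')}\frac{y(H)^2}{y(F)\,y(F')}\ \geq\ \frac{s}{s-1},
\]
where $(F,F')$ runs over the ordered pairs of distinct facets of $G$ that contain $H$.
\end{lemma}

\begin{proof}
Fix a basis $b_1,\ldots,b_s$ of $G$ and color each facet $F$ with the least $i$ such that $b_i\notin F$. Let $Y_i$ be the sum of $y(F)$ over the facets of color $i$, and let $Y=\sum Y_i>0$. Let $\Pi$ be the set of ordered pairs of facets of different colors whose intersection is a flat of rank $s-2$ on which $y$ is positive.

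Consider a flat $H\subset G$ of rank $s-2$. It lies in $e(H)\geq2$ facets. Let $i$ be least with $b_i\notin H$. Exactly one of these facets contains $b_i$. That facet has color greater than $i$ and all the others have color $i$. So if $y(H)>0$, then $H$ is the intersection of $2(e(H)-1)\geq e(H)$ pairs in $\Pi$. Therefore
\[
\sum_\Pi y(F\cap F')\geq\sum_He(H)y(H)=Y.
\]
On the other hand,
\[
\sum_\Pi y(F)y(F')\leq Y^2-\sum_iY_i^2\leq\frac{s-1}{s}\,Y^2.
\]
By the Cauchy--Schwarz inequality, $\sum_\Pi y(F\cap F')^2/(y(F)y(F'))\geq s/(s-1)$.
\end{proof}

\begin{theorem}\label{monotone}
For $1\leq k<r$ we have
\[
\frac{k+1}{n-k}\,\rho_k\ \leq\ \frac{k}{n-k+1}\,\rho_{k-1}.
\]
\end{theorem}

\begin{proof}
Identify each flat of rank $k$ with the set of its facets, and take a balanced weighting $\alpha$ for $\A=\F_{k-1}$ and $\K=\F_k$. Let $\lambda$ be the largest load and $\cS_0$ the set of flats having this load. By Lemma \ref{balanced}(i), a flat that gives positive weight to a member of $\cS_0$ belongs to $U(\cS_0)$. Thus $\lambda|\cS_0|\leq|U(\cS_0)|$, and $\lambda\leq\rho_{k-1}$.

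Now let $\cS\subseteq\F_k$. For $H\in\F_{k-1}$ put $f(H)=\sum\alpha(H,F)$, the sum being over the covers $F$ of $H$ in $\cS$. Then $f(H)\leq\rho_{k-1}$ and $\sum_Hf(H)=|\cS|$.

Let $G\in U(\cS)$. Applying Lemma \ref{collision} to $y_j$ and letting $j\to\infty$, we find that the sum of $\alpha(H,F)\alpha(H,F')$, over all $H$ and all ordered pairs of distinct facets of $G$ containing $H$, is at least $(k+1)/k$. The flats $F$ and $F'$ belong to $\cS$ and determine $G$. Hence
\[
\frac{k+1}{k}\,|U(\cS)|\leq\sum_H\Big(f(H)^2-\sum_{H\subset F\in\cS}\alpha(H,F)^2\Big).
\]
Since $H$ has at most $n-k+1$ covers, the inner sum is at least $f(H)^2/(n-k+1)$. So the right hand side is at most $\frac{n-k}{n-k+1}\,\rho_{k-1}|\cS|$.
\end{proof}

\begin{corollary}
Let $1\leq k<r$. If $M$ has the normalized matching property between ranks $k-1$ and $k$, then
\[
W_k^2\geq\frac{k+1}{k}\cdot\frac{n-k+1}{n-k}\cdot W_{k-1}W_{k+1}.
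\]
\end{corollary}

\begin{proof}
Use $W_{k+1}/W_k\leq\rho_k$ and $\rho_{k-1}=W_k/W_{k-1}$ in Theorem \ref{monotone}.
\end{proof}

By Example \ref{regular}, the corollary applies to every matroid whose automorphism group is transitive on $\F_{k-1}$.

\section{Counting Blocks in a Group Divisible Design}

In this section $\sigma$ is a $PBD$ on $v$ points. For a point $a$ and a set $X$ of points, let $h_a(X)$ be the number of blocks that miss $a$ and meet $X$. These are blocks of the group divisible design obtained by deleting $a$. We need two lower bounds for $h_a(X)$.

\begin{lemma}\label{long}
Let $N$ be a nonempty set of blocks through $a$, all disjoint from $X$, and let $L\notin N$ be a block through $a$. Then
\[
A|X|-h_a(X)\leq A\,(v-|L|)\qquad\text{for all real numbers }0\leq A\leq|N|.
\]
\end{lemma}

\begin{proof}
Put $d=|N|$ and $R=v-|L|$. Choose a point other than $a$ on each block of $N$. Each chosen point is joined to $X\cap L$ by $|X\cap L|$ distinct blocks missing $a$, and two chosen points lie together on only one block. So $h_a(X)\geq d|X\cap L|-\binom d2$. The chosen points lie outside $X\cup L$, and so $|X\setminus L|\leq R-d$. It follows that
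\[
d|X|-h_a(X)\leq d(R-d)+\binom d2\leq dR.
\]
Now multiply by $A/d$ and use $h_a(X)\geq(A/d)h_a(X)$.
\end{proof}

The second bound says that $h_a(X)\geq|X|$, except in near pencils and in designs that are close to projective planes.

\begin{lemma}\label{hall}
Assume that $\sigma$ is not a near pencil, and put $m=\lfloor\sqrt v\rfloor$. Suppose that some block through $a$ is disjoint from $X$ and that $h_a(X)<|X|$. Then
\begin{itemize}
\item[(i)] $v\leq m^2+m+1$, and every block has at most $m+1$ points;
\item[(ii)] $h_p(X)\geq m^2$ for every point $p\notin X$. In particular, $|X|>m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b\neq a$ be a point of a block through $a$ that is disjoint from $X$. Let $\mathcal H$ be the set of blocks counted by $h_a(X)$. For $p\in X\cup\{b\}$ let $r(p)$ be the number of blocks of $\mathcal H$ through $p$. If $p\in X$, then $r(p)+1$ is the degree of $p$.

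Suppose first that $X\cup\{b\}$ lies in a block $B$. Then $a\notin B$, and since $\sigma$ is not a near pencil there is a point $z\notin B\cup\{a\}$. The blocks $\overline{zx}$ with $x\in X$ are distinct, and at most one of them contains $a$. Together with $B$ they give $h_a(X)\geq|X|$, a contradiction. Hence $r(b)\geq2$.

The blocks through $a$ partition $X\cup\{b\}$ into groups, one of which is $\{b\}$. Let $e_p\in\mathbb R^{\mathcal H}$ be the incidence vector of $p$. For distinct points $p,p'$, the inner product of $e_p$ and $e_{p'}$ is $0$ if they lie in the same group and $1$ otherwise. So for any real function $f$ on $X\cup\{b\}$,
\[
\Big\|\sum_pf(p)e_p\Big\|^2=f(X\cup\{b\})^2+\sum_{\Gamma}\Big(\sum_{p\in\Gamma}r(p)f(p)^2-f(\Gamma)^2\Big),
\]
where $\Gamma$ runs over the groups. Call $\Gamma$ \emph{tight} if $\sum_{p\in\Gamma}1/r(p)\geq1$. The group $\{b\}$ is not tight. By the Cauchy--Schwarz inequality, the term belonging to a group that is not tight is positive definite. The term belonging to a tight group is positive definite on the hyperplane $f(\Gamma)=0$. If there were at most one tight group, the vectors $e_p$ would therefore span a space of dimension at least $|X|$. This is impossible, since $|\mathcal H|<|X|$.

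So there are two tight groups $\Gamma,\Gamma'\subseteq X$, lying on blocks $L,L'$ through $a$. Joining $p\in\Gamma$ to the points of $L'\setminus\{a\}$ shows that $r(p)\geq|L'|-1$. As $\Gamma$ is tight, $|\Gamma|\geq|L'|-1$. By symmetry,
\[
|L|-1\geq|\Gamma|\geq|L'|-1\geq|\Gamma'|\geq|L|-1.
\]
Call this common value $u$. Tightness now forces every point of $\Gamma\cup\Gamma'$ to have degree $u+1$.

If $u=1$, the point of $\Gamma$ lies on the two point block $L$ and on just one other block, so $\sigma$ is a near pencil. Thus $u\geq2$, and every block misses some point of $\Gamma\cup\Gamma'$. Hence every block has at most $u+1$ points. Counting along the blocks through a point of $\Gamma$ gives $v\leq1+(u+1)u$. The $u^2$ blocks joining $\Gamma$ to $\Gamma'$ belong to $\mathcal H$, so that
\[
u^2\leq h_a(X)<|X|<v\leq u^2+u+1.
\]
Therefore $u=m$. This proves (i), and (ii) for $p=a$.

Finally let $p\notin X\cup\{a\}$. At most $m$ of the $m^2$ blocks joining $\Gamma$ to $\Gamma'$ contain $p$. Since $|X|>m^2$, at least $m+1$ blocks through $a$ meet $X$, and at most one of these contains $p$. So $h_p(X)\geq(m^2-m)+m$.
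\end{proof}

The following computation turns bounds for sets into a bound for functions.

\begin{lemma}\label{layers}
Let $\mu$ be a nonnegative function on $\sigma$ and let $X_s=\{x:\mu(x)>s\}$. Let $A,c,R>0$, and let $g$ be a step function on $[0,\infty)$ that vanishes for large $s$ and satisfies
\[
g(s)\geq c|X_s|\qquad\text{and}\qquad A|X_s|-g(s)\leq AR
\]
for all $s$. Then
\[
2A\mu(\sigma)-2\int_0^\infty g(s)\,ds-R\sum_x\mu(x)^2\leq A(A-c)_+.
\]
\end{lemma}

\begin{proof}
Put $\delta(s)=A|X_s|-g(s)$. The left hand side equals $\int_0^\infty2\big(\delta(s)-sR|X_s|\big)\,ds$. If $A\leq c$, then $\delta\leq0$ and we are done. Otherwise $|X_s|\geq\delta(s)/(A-c)$ and $\delta(s)\leq AR$. So the integrand is at most $2AR\big(1-\frac{sR}{A-c}\big)_+$, whose integral is $A(A-c)$.
\end{proof}

\section{Planes Whose Lines Lie in a Given Set}

We return to the matroid $M$. Fix a set $\K$ of lines. Let $\alpha$ be a balanced weighting for $\A=V$ and the family $\K$, with loads $\beta$ and order $\prec$. Put $\alpha(a,\ell)=0$ for lines $\ell\notin\K$. For points $a,x$ and a line $\ell$ define
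\[
\mu_a(x)=\frac{(\beta(a)-\beta(x))_+}{n},\qquad\widehat\mu_a(\ell)=\max_{x\in\ell}\mu_a(x).
\]
Lemma \ref{balanced}(i) gives
\begin{equation}\label{vanish}
\alpha(a,\ell)>0\ \Longrightarrow\ \mu_a\text{ vanishes on }\ell.
\end{equation}
For a plane $\sigma$ and a point $a\in\sigma$ we put
\begin{align*}
A_a&=\sum_{a\in\ell\subset\sigma}\alpha(a,\ell),& C_a&=A_a^2-\sum_{a\in\ell\subset\sigma}\alpha(a,\ell)^2,\\
H_a&=\sum_{a\notin\ell\subset\sigma}\widehat\mu_a(\ell),& E_a&=\sum_{x\in\sigma\setminus\{a\}}\mu_a(x)^2\,|\sigma\setminus\overline{ax}|,
\end{align*}
and
\[
\Phi_a(\sigma)=C_a-2A_a\,\mu_a(\sigma)+2H_a+E_a.
\]
Note that $C_a$ is the sum of $\alpha(a,\ell)\alpha(a,\ell')$ over the ordered pairs of distinct lines of $\sigma$ through $a$, and so $C_a\geq0$. This is the term that counts planes. The other terms compensate for the inequality of the loads. We first add the $\Phi_a(\sigma)$ over the fibres of each projection.

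\begin{proposition}\label{global}
We have
\[
\sum_\sigma\sum_{a\in\sigma}\Phi_a(\sigma)\leq\frac{|\K|\,(2W_2-|\K|)}{n}-\sum_{\ell\in\K}\frac1{|\ell|}.
\]
\end{proposition}

\begin{proof}
Fix $a$ and sum over the planes $\sigma$ through $a$. By Lemma \ref{project}(ii) and (\ref{vanish}),
\[
\sum_\sigma C_a=\beta(a)^2-\sum_{\ell\ni a}\alpha(a,\ell)^2,\qquad
\sum_\sigma A_a\mu_a(\sigma)=\beta(a)\mu_a(V),\qquad
\sum_\sigma E_a\leq n\sum_x\mu_a(x)^2.
\]
If $\ell\in\K$, then $\ell$ gives all its weight to its points of least load, and so $\widehat\mu_a(\ell)=\sum_{x\in\ell}\alpha(x,\ell)\mu_a(x)$. For any other line, $\widehat\mu_a(\ell)\leq\beta(a)/n$. By Lemma \ref{project}(i),
\[
\sum_\sigma H_a\leq\sum_x\beta(x)\mu_a(x)+(W_2-|\K|)\frac{\beta(a)}n.
\]
Combining these and using the definition of $\mu_a$, we obtain
\[
\sum_{\sigma\ni a}\Phi_a(\sigma)\leq\beta(a)^2-\frac1n\sum_x(\beta(a)-\beta(x))_+^2+2(W_2-|\K|)\frac{\beta(a)}n-\sum_{\ell\ni a}\alpha(a,\ell)^2.
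\]
Now sum over $a$. The first two terms add up to $\beta(V)^2/n=|\K|^2/n$, and the third to $2|\K|(W_2-|\K|)/n$. Finally, $\sum_{a\in\ell}\alpha(a,\ell)^2\geq1/|\ell|$ for each $\ell\in\K$.
\end{proof}

Next we add them over the points of one plane.

\begin{proposition}\label{local}
Let $\sigma$ be a plane and let $Z$ be the set of points of least load in $\sigma$. Then
\[
\sum_{a\in\sigma}\Phi_a(\sigma)\geq\sum_{a\in Z}C_a.
\]
\end{proposition}

\begin{proof}
There are two cases.

\medskip\noindent\textbf{Case 1:} $\sigma$ is a near pencil.

Write $\sigma=B\cup\{z\}$, where $B$ is a line. Let $a\in B$. The lines of $\sigma$ missing $a$ are the $\overline{xz}$ with $x\in B\setminus\{a\}$. Hence $H_a\geq\max(\mu_a(B),\mu_a(z))$. By (\ref{vanish}),
\[
A_a\mu_a(\sigma)=\alpha(a,B)\mu_a(z)+\alpha(a,\overline{az})\mu_a(B).
\]
If $\alpha(z,\overline{az})>0$, then $\beta(z)\leq\beta(a)$ and so $\mu_z(B)\leq\mu_a(B)$. Thus $A_z\mu_z(\sigma)\leq\sum_{a\in B}\alpha(z,\overline{az})\mu_a(B)$, and
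\[
\sum_{p\in\sigma}A_p\mu_p(\sigma)\leq\sum_{a\in B}\big(\alpha(a,B)\mu_a(z)+\mu_a(B)\big).
\]
By (\ref{vanish}), one of $\alpha(a,B)$ and $\mu_a(B)$ is zero. So each term on the right is at most $H_a$. It follows that $\sum_p\Phi_p(\sigma)\geq\sum_pC_p$, which is enough.

\medskip\noindent\textbf{Case 2:} $\sigma$ is not a near pencil.

Let $v=|\sigma|$ and $m=\lfloor\sqrt v\rfloor$, and let $t$ be the last point of $\sigma$ in the order $\prec$. By Lemma \ref{balanced}(ii), $t$ has the greatest load in $\sigma$, and $\alpha(t,\ell)\leq\frac12$ for every line $\ell\subset\sigma$ through $t$. For real $\theta$ put
\[
X(\theta)=\{x\in\sigma:\beta(x)<\theta\},\qquad Y(\theta)=\sigma\setminus X(\theta).
\]
For $s\geq0$ we have $\{x\in\sigma:\mu_p(x)>s\}=X(\beta(p)-ns)$, and therefore
\begin{equation}\label{integral}
H_p=\int_0^\infty h_p\big(X(\beta(p)-ns)\big)\,ds=\frac1n\int_{-\infty}^{\beta(p)}h_p(X(\theta))\,d\theta.
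\end{equation}
Let $N_p$ be the set of lines $\ell\subset\sigma$ through $p$ with $\alpha(p,\ell)>0$. Then $A_p\leq|N_p|$. If $p\in Y(\theta)$, all the lines of $N_p$ are contained in $Y(\theta)$.

Call $\theta$ \emph{critical} if there is a point $a\in Y(\theta)$ with $N_a\neq\emptyset$ and $h_a(X(\theta))<|X(\theta)|$. For $p\in Y(\theta)$ define
\[
g_p(\theta)=\begin{cases}h_p(X(\theta))&\text{if $\theta$ is not critical,}\\ |X(\theta)|&\text{if $\theta$ is critical and $p\neq t$,}\\ \frac12|X(\theta)|&\text{if $\theta$ is critical and $p=t$.}\end{cases}
\]
We claim that for every $\theta$,
\begin{equation}\label{transfer}
\sum_{p\in Y(\theta)}g_p(\theta)\leq\sum_{p\in Y(\theta)}h_p(X(\theta)).
\end{equation}
Only critical $\theta$ need attention. Write $X=X(\theta)$ and $Y=Y(\theta)$. Then $t\in Y$, $|Y|\geq2$, and Lemma \ref{hall} applies to $X$. The positive numbers $|Y|-1$ and $|X|-m^2$ have sum at most $m$, and $|X|\leq m^2+m-1$. Hence
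\[
(|Y|-1)(|X|-m^2)\leq\frac{m^2}4\leq\frac{m^2-m+1}2\leq m^2-\frac{|X|}2.
\]
This says that $(|Y|-1)|X|+\frac12|X|\leq|Y|m^2$. So (\ref{transfer}) follows from Lemma \ref{hall}(ii).

Define
\[
\Psi_p=C_p-2A_p\mu_p(\sigma)+2\int_0^\infty g_p(\beta(p)-ns)\,ds+E_p.
\]
By (\ref{integral}) and (\ref{transfer}), $\sum_p\Phi_p(\sigma)\geq\sum_p\Psi_p$. If $p\in Z$, then $\mu_p$ vanishes on $\sigma$ and $\Psi_p\geq C_p$. If $A_p=0$, then $\Psi_p\geq0$. It remains to show that $\Psi_p\geq0$ when $p\notin Z$ and $A_p>0$.

For such a point, let $L$ be a longest line of $\sigma$ through $p$ that is not in $N_p$. There is one, since a line joining $p$ to $Z$ is not in $N_p$. Put $R=v-|L|$. By (\ref{vanish}), $E_p\geq R\sum_{x\in\sigma}\mu_p(x)^2$. Let $c=\frac12$ if $p=t$ and $c=1$ otherwise. Each $\alpha(p,\ell)$ with $\ell\subset\sigma$ is at most $c$, and so $C_p\geq A_p(A_p-c)_+$. By Lemma \ref{layers}, it is enough to check that for all $\theta\leq\beta(p)$, with $X=X(\theta)$ and $Y=Y(\theta)$,
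\[
g_p(\theta)\geq c|X|\qquad\text{and}\qquad A_p|X|-g_p(\theta)\leq A_pR.
\]
If $\theta$ is not critical, the first inequality holds by the definition of critical and the second by Lemma \ref{long}. If $\theta$ is critical, the first is an equality. For the second, Lemma \ref{hall} gives $R\geq v-m-1$ and $|Y|\leq m$. Also $A_p\leq|N_p|\leq|Y|-1$. Therefore
\[
A_p(|X|-R)\leq(|Y|-1)(m+1-|Y|)\leq\frac{m^2}4\leq\frac{|X|}2\leq g_p(\theta),
\]
as required.
\end{proof}

\begin{theorem}\label{shadow}
For every set $\K$ of lines of $M$,
\[
\frac32\,|U(\K)|\leq\frac{|\K|\,(2W_2-|\K|)}{W_1}-\sum_{\ell\in\K}\frac1{|\ell|}.
\]
In particular, $\rho_2<\frac43\,W_2/W_1$.
\end{theorem}

\begin{proof}
By Proposition \ref{local}, $\sum_{a\in\sigma}\Phi_a(\sigma)\geq0$ for every plane $\sigma$. Suppose that $\sigma\in U(\K)$, and let $Z$ be its set of points of least load. Apply Lemma \ref{collision} to $\sigma$ and the function that equals $y_j$ on $Z$ and $0$ elsewhere. For $a\in Z$ and $a\in\ell\subset\sigma$, Lemma \ref{balanced}(i) shows that $y_j(a)/y_j(\ell\cap Z)\to\alpha(a,\ell)$. In the limit we get $\sum_{a\in Z}C_a\geq\frac32$. Hence
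\[
\frac32|U(\K)|\leq\sum_\sigma\sum_{a\in\sigma}\Phi_a(\sigma),
\]
and the inequality follows from Proposition \ref{global}. For nonempty $\K$ its right hand side is less than $2|\K|W_2/W_1$, which gives the last statement.
\end{proof}

By Example \ref{coloops}, the constant $\frac43$ cannot be lowered below $1$. When $\K$ contains every line we recover the points-lines-planes inequality. This special case is not new; the conjecture was first proved in \cite{DLM}.

\begin{corollary}\label{plp}
$\displaystyle W_2^2\geq\frac32\cdot\frac{n-1}{n-2}\cdot W_1W_3$.
\end{corollary}

\begin{proof}
We have $\sum_\ell|\ell|\leq\sum_\ell|\ell|(|\ell|-1)=n(n-1)$. By the Cauchy--Schwarz inequality, $\sum_\ell1/|\ell|\geq W_2^2/(n(n-1))$. Substitute this in Theorem \ref{shadow} with $\K=\F_2$.
\end{proof}

We can now put the two parts of the paper together.

\begin{theorem}\label{main}
Let $M$ be a simple matroid of rank $r$ on $n$ points and let $2\leq k<r$. Then
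\[
W_2W_k>\frac{k+1}{4}\cdot\frac{n-2}{n-k}\cdot W_1W_{k+1}\qquad\text{and}\qquad W_2W_k>W_1W_{k+1}.
\]
In particular, Mason's inequality (\ref{mason}) holds for $i=2$ and all $j$.
\end{theorem}

\begin{proof}
By Theorem \ref{monotone}, applied $k-2$ times, and Theorem \ref{shadow},
\[
\frac{k+1}{n-k}\cdot\frac{W_{k+1}}{W_k}\leq\frac{k+1}{n-k}\,\rho_k\leq\frac3{n-2}\,\rho_2<\frac4{n-2}\cdot\frac{W_2}{W_1}.
\]
This is the first inequality. It implies the second for $k\geq3$, and Corollary \ref{plp} gives the second for $k=2$.
\end{proof}

\begin{problem}
Can the factor $\frac{k+1}4\cdot\frac{n-2}{n-k}$ in Theorem \ref{main} be replaced by $\frac{k+1}2\cdot\frac{n-1}{n-k}$, with a weak inequality? This is the value predicted by the strongest form of Mason's conjecture, and it is attained in Example \ref{free}.
\end{problem}

\begin{problem}
Does (\ref{mason}) hold for $i=3$? By Theorem \ref{monotone}, it holds for a given $j$ in every matroid with $\rho_2\leq\frac{j+1}{3}\,W_3/W_2$.
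\end{problem}

\end{document}
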